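\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\BB}{\mathbb{B}}

\begin{document}

\title[Instantaneously complete Chern-Ricci flow]{A short construction of the instantaneously complete Chern-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Lee and Tam on the existence of the Chern-Ricci flow from possibly incomplete or degenerate initial data. The main observation is that $\log(1+\tr_hg)$ satisfies the Aubin-Yau inequality with no gradient term, even when there is torsion. Two applications of the linear maximum principle then bound the metric from both sides, and one approximation produces the flow. The same estimate gives convergence to the K\"ahler-Einstein metric. It also implies, with no K\"ahler assumption, that the initial form is attained smoothly wherever it is positive.
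\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the existence theorem of Huang, Lee and Tam \cite{HLT} for the Chern-Ricci flow and its potential flow. Their theorems on the behaviour of the flow as $t\to0$ and as $t\to\infty$ are recovered as well.

We first fix notation. Let $(M^n,h)$ be a connected Hermitian manifold of complex dimension $n$, with K\"ahler form $\theta_0=\sqrt{-1}h_{i\bar j}dz^i\wedge d\bar z^j$ and Chern connection $\nabla$. Its curvature and Chern-Ricci form are
\[
R_{i\bar jk\bar l}=-\p_i\p_{\bar j}h_{k\bar l}+h^{p\bar q}\p_ih_{k\bar q}\,\p_{\bar j}h_{p\bar l},
\qquad \Ric(\theta_0)=-\ddb\log\det h .
\]
We write $\mathrm{BK}_h\ge-K$ if $R_{i\bar ik\bar k}\ge-K$ for all $i,k$ in every unitary frame. The torsion of a Hermitian form $g$, positive or not, is the tensor $(T_g)_{ik\bar l}=\p_ig_{k\bar l}-\p_kg_{i\bar l}$.

Given a smooth real $(1,1)$ form $\omega_0\ge0$ with Hermitian form $g_0$, put
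\[
m=1-e^{-t},\qquad \ell=2-\log m,\qquad \alpha=e^{-t}\omega_0-m\Ric(\theta_0).
\]
The \emph{potential flow} is the equation
\begin{equation}\label{e-MA}
\frac{\p u}{\p t}=\log\frac{(\alpha+\ddb u)^n}{\theta_0^n}-u,\qquad u(0)=0.
\end{equation}
A \emph{solution} is required to be smooth with $\omega(t):=\alpha+\ddb u>0$ for $t>0$, and to tend to $0$ uniformly on $M$ as $t\to0$. We denote the metric of $\omega(t)$ by $g(t)$. It evolves by the normalized Chern-Ricci flow
\begin{equation}\label{e-CRF}
\frac{\p}{\p t}\omega=-\Ric(\omega)-\omega .
\end{equation}

On compact manifolds this flow goes back to Gill \cite{Gill} and Tosatti-Weinkove \cite{TW}. Lee and Tam \cite{LT} treated complete initial metrics on non-compact manifolds. Flows which start incomplete and become complete at once were constructed by Giesen-Topping \cite{GT} on surfaces and by Ge-Lin-Shen \cite{GLS} on pseudoconvex domains. The following theorem covers Hermitian initial data, which may even be degenerate.

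\begin{thm}[{\cite[Theorem 1.1]{HLT}}]\label{t-main}
Let $(M^n,h)$ be a complete non-compact Hermitian manifold and let $\omega_0\ge0$ be as above. Assume that, for some $K>0$, the metric $h$ satisfies
\begin{enumerate}
\item $|\p\rho|_h^2+|\ddb\rho|_h\le K$ for a smooth proper exhaustion function $\rho$;
\item $\mathrm{BK}_h\ge-K$;
\item $|T_h|_h^2+|\nabla_{\bar\p}T_h|_h\le K$;
\end{enumerate}
and the initial form satisfies
\begin{enumerate}
\item[(a)] $g_0\le h$ and $|T_{g_0}|_h^2+|\nabla_{\bar\p}T_{g_0}|_h\le K$;
\item[(b)] for some $s,\beta>0$ and $f\in C^\infty(M)\cap L^\infty(M)$,
\[
-\Ric(\theta_0)+e^{-s}(\omega_0+\Ric(\theta_0))+\ddb f\ge\beta\theta_0 .
\]
\end{enumerate}
Then \eqref{e-MA} has a solution on $M\times(0,s)$. For each $s_1<s$ there is a constant $N$ such that
\begin{equation}\label{e-tame}
e^{-N\ell}h\le g(t)\le e^{N\ell}h
\end{equation}
on $M\times(0,s_1]$. Thus $g(t)$ is complete for $t>0$, and is uniformly equivalent to $h$ on $M\times[s_0,s_1]$ whenever $0<s_0<s_1<s$.
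\end{thm}

\begin{rem}
This statement is slightly stronger than the original, which also assumes $|\nabla g_0|_h\le K$. Moreover, \eqref{e-tame} is polynomial in $1/t$, while the upper bound in \cite{HLT} is of order $e^{C/t}$. By Corollary \ref{c-unique}, the solution is the same as theirs.
\end{rem}

The only earlier proof that we know is the original one. It perturbs $\omega_0$ with two parameters and applies the existence theorem of \cite{LT}, which has its own approximation and its own a priori estimates. It then bounds $u$ and $\dot u$ from above and below in several time ranges. Finally it estimates $\tr_hg$ by a case analysis, using an auxiliary function of Phong-Sturm type \cite{PS} to absorb a gradient term caused by the torsion. Among later works, Chau-Lee \cite{CL} also rely on \cite{LT} in the K\"ahler case, and Huang-Peng \cite{HP}, who study uniqueness, refer to \cite{HLT} for existence.

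Our proof is shorter for three reasons.
\begin{itemize}
\item The gradient term disappears when $\log\tr_hg$ is replaced by $\log(1+\tr_hg)$ (Lemma \ref{l-AY}).
\item One function controls all the eigenvalues of $g$ from both sides, and it is estimated by a linear differential inequality (Proposition \ref{p-main}). No separate estimate of $\dot u$, no lower barrier for $u$ and no case analysis is needed.
\item A single one-parameter approximation makes the initial form positive and gives it bounded geometry (Lemma \ref{l-approx}). The existence theorem of \cite{LT} is not used.
\end{itemize}
The proof quotes only two standard parabolic facts: solvability for some unspecified time under bounded geometry, and local regularity when the metric is bounded from both sides. The original proof rests on both of these too.

The polynomial bound also governs the limit $t\to0$.

\begin{thm}\label{t-initial}
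In Theorem \ref{t-main}, $\omega(t)\to\omega_0$ smoothly on compact subsets of $U=\{\omega_0>0\}$ as $t\to0$.
\end{thm}

In \cite{HLT} this is proved when $h$ is K\"ahler and $d\omega_0=0$ (Theorem 1.2 there), and when $\tr_{g_0}h=o(\rho)$ (Proposition 3.1 there). Neither restriction is needed here.

The last theorem extends results of Lott-Zhang \cite{LZ} and Tosatti-Weinkove \cite{TW}. It follows from the same a priori estimate.

\begin{thm}[{\cite[Theorem 1.3]{HLT}}]\label{t-long}
In Theorem \ref{t-main}, suppose also that $-\Ric(\theta_0)+\ddb f\ge\beta\theta_0$ for some $\beta>0$ and $f\in C^\infty(M)\cap L^\infty(M)$. Then the solution exists for all $t>0$. As $t\to\infty$, $\omega(t)$ converges smoothly on compact sets to the unique complete K\"ahler metric $\omega_\infty$ with $\Ric(\omega_\infty)=-\omega_\infty$.
\end{thm}

Section \ref{s-est} contains the a priori estimate. Theorems \ref{t-main} and \ref{t-initial} are proved in Section \ref{s-short}, and Theorem \ref{t-long} in Section \ref{s-long}. Appendix \ref{s-facts} states the two quoted facts, and Appendix \ref{s-max} proves the maximum principle.

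\section{A priori estimates for the potential flow}\label{s-est}

Dividing (b) by $1-e^{-s}$ and renaming $f$ and $\beta$, we may write it as
\begin{equation}\label{e-b}
-\Ric(\theta_0)+\kappa\omega_0+\ddb f\ge\beta\theta_0,\qquad 0<\beta\le1,
\end{equation}
with $\kappa=1/(e^s-1)$. In this section we assume (1)--(3), (a), and \eqref{e-b} for some $\kappa\ge0$.

Let $u$ be a solution on $M\times(0,S]$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $g$ with respect to $h$. Write
\[
\Upsilon=\tr_hg=\sum_i\lambda_i,\qquad \Lambda=\tr_gh=\sum_i\lambda_i^{-1},\qquad D=\dot u+u=\sum_i\log\lambda_i .
\]
For a metric $a$ let $\Delta_a=a^{i\bar j}\p_i\p_{\bar j}$, and put $\Box=\p_t-\Delta_{g(t)}$. Taking the $g$-traces of $\omega=\alpha+\ddb u$ and of $\p_t\omega=-\Ric(\theta_0)+\ddb D-\omega$ gives
\begin{equation}\label{e-evol}
(\Box+1)u=D-n+\tr_g\alpha,\qquad \Box D=-\tr_g\Ric(\theta_0)-n .
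\end{equation}
The weights satisfy
\begin{equation}\label{e-weights}
(\p_t+1)m=1,\qquad (\p_t+1)(2m\ell)=2\ell-2e^{-t}\ge\ell .
\end{equation}
Also $m\ell\le2$, and $m\ell\to0$ as $t\to0$.

We call $u$ \emph{tame} if \eqref{e-tame} holds on $M\times(0,S]$ for some $N$. In that case $|\dot u+u|\le nN\ell$, and integrating with the help of \eqref{e-weights} gives
\begin{equation}\label{e-u}
|u|\le 2nNm\ell .
\end{equation}
We will show that $N$ can be chosen in terms of the data alone. Tameness serves only to justify the maximum principle.

\subsection{An upper bound for $u$}
As in \cite{HP}, we use the Laplacian of the fixed metric.

\begin{lma}\label{l-upper}
A tame solution satisfies $u\le n^2Km$.
\end{lma}

\begin{proof}
We have $D\le\Upsilon-n$, and $\tr_h\alpha\le n+n^2K$ by (2) and (a). Hence
\[
(\p_t-\Delta_h+1)u=D-\Upsilon+\tr_h\alpha\le n^2K .
\]
Apply Lemma \ref{l-max} to $u-n^2Km$.
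\end{proof}

\subsection{Two-sided bounds for $\omega(t)$}
The next lemma is a Hermitian form of the inequality of Aubin \cite{Aubin} and Yau \cite{Yau}. Up to \eqref{e-square} the computation is the usual one; compare \cite{Cherrier} and \cite[Proposition 3.1]{TW}. We have not seen the last step elsewhere.

\begin{lma}\label{l-AY}
There is $C_0=C_0(n,K)$ such that $\Box\log(1+\Upsilon)\le C_0\Lambda$.
\end{lma}

\begin{proof}
All sums are written out, and $O(1)$ denotes a quantity bounded in terms of $n$ and $K$. At a given point and time, choose holomorphic coordinates with $h_{k\bar l}=\delta_{kl}$ and $g_{k\bar l}=\lambda_k\delta_{kl}$. Put $\Gamma_{ikl}=\p_ih_{k\bar l}$. A quadratic change of coordinates adds to $\Gamma_{ikl}$ an arbitrary array symmetric in $i,k$. So, as in \cite{StT}, we may assume that $\Gamma_{ikl}=\frac12(T_h)_{ik\bar l}=O(1)$ at the point.

Since $\omega-e^{-t}\omega_0$ is closed, $T:=T_{g(t)}$ equals $e^{-t}T_{g_0}$. By (a) and $\Gamma=O(1)$, the components of $T$ and their derivatives $\p_{\bar j}T$ are $O(1)$. Therefore
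\begin{equation}\label{e-commute}
\begin{split}
\p_ig_{k\bar l}-\p_kg_{i\bar l}&=T_{ik\bar l}=O(1),\\
\p_k\p_{\bar k}g_{i\bar i}-\p_i\p_{\bar i}g_{k\bar k}&=\p_{\bar k}T_{ki\bar i}+\overline{\p_{\bar i}T_{ki\bar k}}=O(1).
\end{split}
\end{equation}
Differentiate $\Upsilon=\tr_hg$, using \eqref{e-CRF} and $R_{i\bar il\bar l}=-\p_i\p_{\bar i}h_{l\bar l}+\sum_k|\Gamma_{ilk}|^2$:
\begin{align*}
(\p_t+1)\Upsilon&=\sum_{i,k}\frac{\p_k\p_{\bar k}g_{i\bar i}}{\lambda_i}-\sum_{i,k,l}\frac{|\p_kg_{i\bar l}|^2}{\lambda_i\lambda_l},\\
\p_i\p_{\bar i}\Upsilon&=\sum_k\p_i\p_{\bar i}g_{k\bar k}-2\operatorname{Re}\sum_{k,l}\overline{\Gamma_{ikl}}\,\p_ig_{k\bar l}
+\sum_{k,l}\lambda_l|\Gamma_{ikl}|^2+\sum_l\lambda_lR_{i\bar il\bar l}.
\end{align*}
Divide the second line by $\lambda_i$, sum over $i$, and subtract from the first. By \eqref{e-commute}, up to an error $O(1)\Lambda$, the second derivatives of $g$ cancel and the first derivatives complete the square of $X_{ikl}=\p_kg_{i\bar l}-\lambda_l\Gamma_{ikl}$. With (2) we obtain
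\begin{equation}\label{e-square}
\Box\Upsilon\le-\sum_{i,k,l}\frac{|X_{ikl}|^2}{\lambda_i\lambda_l}+\bigl(K\Upsilon+O(1)\bigr)\Lambda .
\end{equation}

Next, $\p_i\Upsilon=\sum_k(\p_ig_{k\bar k}-\lambda_k\Gamma_{ikk})=\sum_kX_{ikk}+O(1)$. Apply the Cauchy-Schwarz inequality to these $n+1$ terms, with weights $\lambda_1,\dots,\lambda_n$ and $1$:
\[
\frac{|\p_i\Upsilon|^2}{1+\Upsilon}\le\sum_k\frac{|X_{ikk}|^2}{\lambda_k}+O(1).
\]
Together with \eqref{e-square}, this gives
\[
\Box\log(1+\Upsilon)=\frac1{1+\Upsilon}\Bigl(\Box\Upsilon+\sum_i\frac{|\p_i\Upsilon|^2}{\lambda_i(1+\Upsilon)}\Bigr)
\le\frac{K\Upsilon+O(1)}{1+\Upsilon}\Lambda\le C_0\Lambda.\qedhere
\]
\end{proof}

Now consider
\[
P=(n+1)\log(1+\Upsilon)-D=\log(1+\Upsilon)+\sum_i\log\frac{1+\Upsilon}{\lambda_i}.
\]
Every term on the right is positive, so $P$ exceeds both $\log\lambda_i$ and $-\log\lambda_i$. By this, Lemma \ref{l-AY} and \eqref{e-evol},
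\begin{equation}\label{e-P}
\max_i|\log\lambda_i|\le P,\qquad \Box P\le(n+1)C_0\Lambda+\tr_g\Ric(\theta_0)+n .
\end{equation}
To bound $P$ we multiply it by a weight vanishing at $t=0$ and subtract a multiple of the potential. This device is applied to $\log\tr_hg$ in \cite{SoT,GZ,Nie,HLT}.

\begin{prop}\label{p-main}
Let $u$ be a tame solution on $M\times(0,S]$, and suppose that $\kappa(e^S-1)\le q<1$. Then \eqref{e-tame} and \eqref{e-u} hold with a constant $N$ depending only on $n,K,\beta,\|f\|_\infty$ and $q$.
\end{prop}

\begin{proof}
Set
\[
B=\max\Bigl\{n+1,\ \frac{2(n+1)C_0}{\beta},\ \frac1{1-q}\Bigr\},\qquad Q=m(P+Bf)-(B-1)u .
\]
Since $B-1\ge Bq$, we have $(B-1)e^{-t}\ge Bm\kappa$ for $t\le S$. Hence, by \eqref{e-b},
\begin{align*}
&(B-1)\alpha-m\Ric(\theta_0)+Bm\ddb f\\
&\qquad=(B-1)e^{-t}\omega_0+Bm\bigl(-\Ric(\theta_0)+\ddb f\bigr)\ge Bm\beta\theta_0 .
\end{align*}
Combine this with \eqref{e-evol}, \eqref{e-weights} and \eqref{e-P}, and then use the choice of $B$ and $1+\Upsilon\le\prod_i(1+\lambda_i)$:
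\begin{align*}
(\Box+1)Q&=P+Bf+m\Box P-Bm\Delta_gf-(B-1)(D-n+\tr_g\alpha)\\
&\le(n+1)\log(1+\Upsilon)-BD+\bigl((n+1)C_0-B\beta\bigr)m\Lambda+B(f+n)\\
&\le B\sum_i\Bigl[\log\Bigl(1+\frac1{\lambda_i}\Bigr)-\frac{\beta m}{2\lambda_i}\Bigr]+B(f+n).
\end{align*}
For $x\ge0$ and $0<c\le1$ we have $c(1+x)\le e^{cx}$. So each bracket is at most $\log\frac2{\beta m}$, and
\[
(\Box+1)Q\le C_1\ell,
\]
where $C_1$ depends only on the listed quantities.

By tameness $|Q|$ is at most a multiple of $m\ell$. Thus $Q$ is bounded and tends to $0$ uniformly as $t\to0$. Lemma \ref{l-max} and \eqref{e-weights} give $Q\le2C_1m\ell$. Dividing by $m$ and using Lemma \ref{l-upper}, we find
\[
\max_i|\log\lambda_i|\le P\le2C_1\ell+B\|f\|_\infty+Bn^2K\le N\ell .\qedhere
\]
\end{proof}

\section{Short time existence and the initial data}\label{s-short}

Assume the hypotheses of Theorem \ref{t-main}, so that \eqref{e-b} holds with $\kappa=1/(e^s-1)$. After adding a constant we may suppose that $\rho\ge1$. For small $\e>0$ put $\sigma=1-\e\rho$, and let $M_\e$ be the component of $\{\sigma>0\}$ containing a fixed base point. These relatively compact domains increase to $M$ as $\e\to0$. On $M_\e$ define
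\[
h_\e=\sigma^{-2}h,\qquad g_{0,\e}=g_0+h_\e-h,
\]
with forms $\theta_\e$ and $\omega_{0,\e}$. Then $\e h_\e\le g_{0,\e}\le h_\e$, because $1-\sigma^2\ge\e$ and $0\le g_0\le h$. As $\e\to0$, we have $h_\e\to h$ and $g_{0,\e}\to g_0$ smoothly on compact sets.

Conformal completion of sublevel sets was used, with a different factor, by Hochard \cite{Hochard} and Lee-Tam \cite{LT}. The charts below are in the spirit of Cheng-Yau \cite{CY}. Bounded geometry is defined in Appendix \ref{s-facts}.

\begin{lma}\label{l-approx}
For small $\e$, the following hold.
\begin{enumerate}
\item[(i)] $(M_\e,h_\e,g_{0,\e})$ satisfies (1)--(3), (a) and \eqref{e-b}, with the same $\kappa$ and $f$, and with new constants $K,\beta$ independent of $\e$.
\item[(ii)] $h_\e$ and $g_{0,\e}$ are complete and have bounded geometry in a common family of charts, with bounds that may depend on $\e$.
\end{enumerate}
\end{lma}

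\begin{proof}
(i) Write $h_\e=e^wh$, where $w=-2\log\sigma>0$. The function $w$ is a proper exhaustion of $M_\e$, and
\[
w_i=\frac{2\e\rho_i}{\sigma},\qquad w_{i\bar j}=\frac{2\e\rho_{i\bar j}}{\sigma}+\frac{2\e^2\rho_i\rho_{\bar j}}{\sigma^2}.
\]
Hence
\begin{equation}\label{e-w}
|\p w|_{h_\e}+|\ddb w|_{h_\e}\le C(n,K)\e .
\end{equation}
This proves (1), and shows that $h_\e$ is complete. The curvature, connection and torsion of $h_\e$ are given by
\begin{align*}
R^\e_{i\bar jk\bar l}&=e^w(R_{i\bar jk\bar l}-w_{i\bar j}h_{k\bar l}),\\
\nabla^\e_{\bar j}Z_{ik\bar l}&=\nabla_{\bar j}Z_{ik\bar l}-w_{\bar j}Z_{ik\bar l}\quad\text{for any tensor }Z_{ik\bar l},\\
(T_{h_\e})_{ik\bar l}&=e^w\bigl((T_h)_{ik\bar l}+w_ih_{k\bar l}-w_kh_{i\bar l}\bigr),\\
\nabla^\e_{\bar j}(T_{h_\e})_{ik\bar l}&=e^w\bigl(\nabla_{\bar j}(T_h)_{ik\bar l}+w_{i\bar j}h_{k\bar l}-w_{k\bar j}h_{i\bar l}\bigr).
\end{align*}
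Since $w>0$ and $T_{g_{0,\e}}=T_{g_0}+T_{h_\e}-T_h$, these formulas and \eqref{e-w} give (2), (3) and (a). Finally, $\Ric(\theta_\e)=\Ric(\theta_0)-n\ddb w$, so for small $\e$
\begin{align*}
-\Ric(\theta_\e)+\kappa\omega_{0,\e}+\ddb f&\ge\beta\theta_0+\kappa(\theta_\e-\theta_0)-C\e\theta_\e\\
&\ge\tfrac12\min\{\beta,\kappa\}\theta_\e .
\end{align*}

(ii) Cover the compact set $\overline{M_\e}$ by finitely many coordinate balls of $M$, each relatively compact in a larger one. For $p\in M_\e$, work in a ball containing $p$ and set $\xi_p(z)=p+c\,\sigma(p)z$ for $|z|<1$. If $c>0$ is small, independently of $p$, then $\sigma_p=(\sigma\circ\xi_p)/\sigma(p)$ takes values in $[\frac12,2]$. Each derivative of $\sigma_p$ is bounded independently of $p$.

Both metrics have the form $\sigma^{-2}\gamma$ with $\gamma$ smooth on $M$. Their components in the chart $\xi_p$ are $c^2\sigma_p^{-2}\,\gamma_{i\bar j}\circ\xi_p$, and each derivative of these is bounded independently of $p$. The matrices are uniformly positive because $\gamma\ge\e h$ on $M_\e$.
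\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Fix a small $\e$, and consider \eqref{e-MA} on $M_\e$ with data $\theta_\e,\omega_{0,\e}$. We work with solutions that are smooth up to $t=0$ and whose metrics are uniformly equivalent to $h_\e$ on compact time intervals, including those starting at $0$. Such solutions are tame. One exists for a short time by Lemma \ref{l-ste}, and it is unique by Corollary \ref{c-unique}. Call it $u_\e$, and let $[0,S)$ be its maximal interval.

Suppose that $S<s$. Then $\kappa(e^S-1)<1$, so Proposition \ref{p-main} bounds $|u_\e|$ and $|\log\lambda_i|$ on $M_\e\times[S/2,S)$. By Lemma \ref{l-reg} in the charts $\xi_p$, the solution extends smoothly to $t=S$, and its metric at time $S$ has bounded geometry. Restart \eqref{e-CRF} from that metric by Lemma \ref{l-ste}. The two flows join smoothly, since the equation determines all time derivatives at $t=S$. By \eqref{e-potential} this extends $u_\e$ beyond $S$, a contradiction. Thus $u_\e$ exists on $[0,s)$.

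For each $s_1<s$, Proposition \ref{p-main} and Lemma \ref{l-approx}(i) give \eqref{e-tame} and \eqref{e-u} for $u_\e$ and $h_\e$ on $M_\e\times(0,s_1]$, with $N$ independent of $\e$. By Lemma \ref{l-reg} and the Arzel\`a-Ascoli theorem, $u_\e$ converges along a sequence $\e\to0$, smoothly on compact subsets of $M\times(0,s)$. The limit $u$ satisfies the equation in \eqref{e-MA}, together with \eqref{e-tame} and \eqref{e-u}. The last bound shows that $u(t)\to0$ uniformly on $M$ as $t\to0$.
\end{proof}

We turn to the initial data. Where $\omega_0>0$, the potential itself provides a local barrier. We iterate the resulting estimate over dyadic times and shrinking balls, a scheme familiar from \cite{Hochard,SiT}.

\begin{proof}[Proof of Theorem \ref{t-initial}]
Fix a coordinate ball $\BB_2=\{|z|<2\}\Subset U$. We work with $u_\e$, and define $\alpha,P,D,\Lambda$ using $h_\e$ and $g_{0,\e}$. All constants are independent of small $\e$. Choose $c>0$ and $t_0\in(0,s)$ such that $\alpha\ge2c\,\theta_\e$ on $\BB_2\times[0,t_0]$ and $\sum_{k\ge0}(2^{-k}t_0)^{1/4}<1$.

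The function $\log\lambda+c/\lambda$ is bounded below for $\lambda>0$. So \eqref{e-evol}, \eqref{e-u} and \eqref{e-P} give, on $\BB_2\times[0,t_0]$ and for every $y$,
\[
\Box u_\e\ge c\Lambda-C,\qquad \Box P\le C\Lambda+n,\qquad \Delta_g|z-y|^2\le C\Lambda .
\]
Hence there are constants $A,A'$ such that $v=Au_\e+A't$ and $F=P-v$ satisfy
\[
\Box F\le0,\qquad \Box(v+|z-y|^2)\ge0 .
\]

Consider a cylinder $\{|z-y|\le\tau^{1/4}\}\times[\tau/2,\tau]$ inside $\BB_2\times(0,t_0]$. By \eqref{e-tame} and \eqref{e-u} we have $F\le C\ell$ and $|v|\le Ct\ell$. Thus $F\le C_2\tau^{-1/8}$ and $|v|\le C_2\tau^{7/8}$ on the cylinder, with $C_2$ independent of $y$ and $\tau$. The function
\[
C_2\tau^{-5/8}\bigl(|z-y|^2+v+C_2\tau^{7/8}\bigr)
\]
is then a nonnegative supersolution of $\Box$ which dominates $F$ on the lateral boundary. With $F_+=\max\{F,0\}$, the classical maximum principle gives
\[
F_+(y,\tau)\le\max_{|z-y|\le\tau^{1/4}}F_+(z,\tau/2)+2C_2^2\tau^{1/4}.
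\]

Iterate this inequality from any $(y,\tau)\in\BB_1\times(0,t_0]$. By the choice of $t_0$, the centres converge and all the balls stay in $\BB_2$. Since $F$ is continuous up to $t=0$, where it equals $P$, we get
\[
F(y,\tau)\le\sup_{\BB_2}P(\cdot,0)+2C_2^2\le C .
\]
Hence $|\log\lambda_i|\le P\le C$ on $\BB_1\times[0,t_0]$. The last part of Lemma \ref{l-reg} now gives $\|u_\e(t)\|_{C^k(\BB_{1/2})}\le C_kt$ for $t<t_0$ and every $k$. These bounds pass to $u$, and the theorem follows.
\end{proof}

\section{Long time behaviour and convergence}\label{s-long}

\begin{proof}[Proof of Theorem \ref{t-long}]
Now \eqref{e-b} holds for every $\kappa\ge0$, so (b) holds for every $s$. By Theorem \ref{t-main} and Corollary \ref{c-unique}, $u$ exists on $M\times(0,\infty)$ and is tame on each $(0,S]$. Proposition \ref{p-main} with $\kappa=q=0$ gives a constant $N$ independent of $S$. So on $M\times[1,\infty)$ the function $u$ is bounded and $g(t)$ is uniformly equivalent to $h$.

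Following Tian-Zhang \cite{TZ}, let $W=(e^t-1)\dot u-u=(e^t-1)D-e^tu$. By \eqref{e-evol},
\[
\Box W=n-\tr_g\omega_0,
\]
which is bounded for $t\ge1$. Lemma \ref{l-max}, applied to $\pm W-Ct$ with $C$ large, gives $|W|\le Ct$. Hence $|\dot u|\le C'te^{-t}$ for $t\ge1$.

It follows that $u$ converges uniformly to a function $u_\infty$. By Lemma \ref{l-reg} the convergence is smooth on compact sets. The limit form $\omega_\infty=-\Ric(\theta_0)+\ddb u_\infty$ is closed and uniformly equivalent to $\theta_0$, so it is a complete K\"ahler metric. It satisfies $\omega_\infty^n=e^{u_\infty}\theta_0^n$, and therefore $\Ric(\omega_\infty)=-\omega_\infty$. By Yau's Schwarz lemma for volume forms \cite[Theorem 3]{YauS}, two complete K\"ahler metrics satisfying $\Ric(\omega)=-\omega$ have the same volume form, and so they coincide.
\end{proof}

\appendix

\section{Some standard facts}\label{s-facts}

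Let $\omega(t)$ solve \eqref{e-CRF} smoothly up to $t=0$, with $\omega(0)=\omega_0>0$. Then
\begin{equation}\label{e-potential}
u(t)=e^{-t}\int_0^te^r\log\frac{\omega(r)^n}{\theta_0^n}\,dr
\end{equation}
satisfies \eqref{e-MA}. Indeed, $\omega$ and $\alpha+\ddb u$ agree at $t=0$, and $\p_t+1$ sends both to $-\Ric(\omega)$.

A complete Hermitian metric has \emph{bounded geometry} if every point is the centre of a holomorphic chart onto the unit ball $\BB_1\subset\mathbb C^n$ in which the matrix of the metric, its inverse and each of its derivatives are bounded, independently of the point.

\begin{lma}\label{l-ste}
If $\omega_0$ is a complete Hermitian metric of bounded geometry, then for some $S>0$ the flow \eqref{e-CRF} has a smooth solution on $M\times[0,S]$ which starts from $\omega_0$ and is uniformly equivalent to $\omega_0$.
\end{lma}

This is local solvability of a strictly parabolic scalar equation in uniform H\"older spaces, with no claim about the size of $S$. It is stated in \cite[Lemma 2.1]{LT} for the unnormalized flow $\widetilde\omega$; take $\omega(t)=e^{-t}\widetilde\omega(e^t-1)$.

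\begin{lma}\label{l-reg}
Let $u$ be smooth on $\BB_1\times(t_0,t_1)$ and satisfy
\[
\dot u+u=\log\det(\alpha_{i\bar j}+u_{i\bar j})+\psi,\qquad |u|\le L,\qquad L^{-1}I\le(\alpha_{i\bar j}+u_{i\bar j})\le LI,
\]
where $\alpha$ and $\psi$ are smooth. For $\delta>0$, each derivative of $u$ is bounded on $\BB_{1/2}\times[t_0+\delta,t_1)$ in terms of its order, $n$, $L$, $\delta$, and finitely many $C^k$ norms of $\alpha$ and $\psi$. If $u$ is smooth up to $t=t_0$ and vanishes there, one may take $\delta=0$.
\end{lma}

This is the parabolic Evans-Krylov estimate \cite{Krylov}, \cite[Chapter XIV]{Lieberman}, followed by the Schauder estimates; see also \cite[Section 5]{Chu} and \cite{SW}. That theory applies because, for $L^{-1}I\le G\le LI$,
\[
\log\det G=\min_{L^{-1}I\le A\le LI}\bigl(\tr(AG)-\log\det A-n\bigr),
\]
so that $u$ solves a uniformly parabolic Bellman equation.

The case $\delta=0$ is used only for Theorem \ref{t-initial}. It reduces to the interior case on extending $u,\alpha,\psi$ to $t<t_0$ by Taylor polynomials in $t$ of high order. The coefficients are determined by $\alpha$ and $\psi$ through the equation. So on an interval of definite length the extension solves an equation of the same form, with a controlled change of $\psi$ and $L$.

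\section{A maximum principle}\label{s-max}

In this appendix $(M,h)$ satisfies (1), with $\rho\ge0$. Both arguments are standard; compare \cite{LT}.

\begin{lma}\label{l-max}
Let $a(t)$ be Hermitian metrics and let $F$ be a smooth function on $M\times(t_0,t_1]$, where $t_0\ge0$. Assume that on each $M\times[t',t_1]$ with $t'>t_0$, $F$ is bounded above and $a\ge ch$ for some $c>0$. Suppose that $(\p_t-\Delta_a+b)F\le0$ for a constant $b$, and that $\limsup_{t\downarrow t_0}\sup_MF(\cdot,t)\le0$. Then $F\le0$.
\end{lma}

\begin{proof}
Replacing $F$ by $e^{bt}F$, we may assume $b=0$. Fix $t'$, and choose $E>\sup|\Delta_a\rho|$ on $M\times[t',t_1]$. For $\delta>0$, the function $F-\delta(\rho+Et)$ attains its maximum on this set. It is a strict subsolution, so the maximum occurs at $t=t'$. Letting $\delta\to0$ gives $F\le\sup_MF(\cdot,t')$ for $t\ge t'$. Now let $t'\downarrow t_0$.
\end{proof}

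\begin{cor}\label{c-unique}
There is at most one solution of \eqref{e-MA} on $M\times(0,S]$ whose metric is uniformly equivalent to $h$ on each $M\times[t',S]$ with $t'>0$.
\end{cor}

\begin{proof}
Let $u_1,u_2$ be two such solutions, with metrics $g_1,g_2$. Their difference $F$ is bounded and tends to $0$ uniformly as $t\to0$. It satisfies $(\p_t-\Delta_a+1)F=0$, where $a^{-1}=\int_0^1(rg_1+(1-r)g_2)^{-1}dr$. Apply Lemma \ref{l-max} to $\pm F$.
\end{proof}

\end{document}
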